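\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\om}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title{Almost disjoint refinements and new branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Farkas, Khomskii and Vidny\'anszky: if $V\subseteq W$ are transitive models, $\om_1^W\subseteq V$, and $W$ has a new real, then for every analytic or coanalytic ideal $\mc{I}$ coded in $V$, the family $\mc{I}^+\cap V$ has an $\mc{I}$-almost disjoint refinement in $W$. The refinement is read off from one almost disjoint family given by Zorn's lemma. The proof does not use constructibility or the absoluteness of containing a perfect set, and the one counting lemma it needs is proved in full.
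\end{abstract}

\maketitle

\section{Introduction}

We start with the classical situation. An \emph{almost disjoint refinement} of a family $\mc{H}\subseteq[\om]^\om$ assigns an infinite $A_X\subseteq X$ to each $X\in\mc{H}$ so that $A_X\cap A_Y$ is finite whenever $X\ne Y$. The family $[\om]^\om$ itself has no such refinement, as one sees by considering an infinite $Y\subsetneq A_\om$. However, it acquires one as soon as a real is added. This was discovered by B.~Balcar and T.~Paz\'ak and, independently, by J.~Brendle.

\begin{thm}[see \cite{BaPa}, \cite{Sou}]\label{classical}
If $V\subseteq W$ are transitive models with different reals, then $W$ contains an almost disjoint refinement of $[\om]^\om\cap V$.
\end{thm}

Here and below, models satisfy a sufficiently large finite part of $\mathrm{ZFC}$. Ideals on a countably infinite set are proper and contain all finite sets. For an ideal $\mc{I}$ on $\om$, the members of $\mc{I}^+=\mc{P}(\om)\setminus\mc{I}$ are called \emph{positive}.

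\begin{df}
A family of positive sets is \emph{$\mc{I}$-AD} if the intersection of any two distinct members lies in $\mc{I}$. An \emph{$\mc{I}$-ADR} of $\mc{H}\subseteq\mc{I}^+$ is a system $(A_X)_{X\in\mc{H}}$ of positive sets $A_X\subseteq X$ such that $A_X\cap A_Y\in\mc{I}$ whenever $X\neq Y$.
\end{df}

B.~Farkas, Y.~Khomskii and Z.~Vidny\'anszky extended Theorem \ref{classical} to definable ideals. Their result is the subject of this note.

\begin{thm}[{\cite[Thm.~1.6]{FKV}}]\label{main}
Let $V\subseteq W$ be transitive models such that $\om_1^W\subseteq V$ and $\mc{P}(\om)\cap V\ne\mc{P}(\om)\cap W$. For every analytic or coanalytic ideal $\mc{I}$ coded in $V$, the family $\mc{I}^+\cap V$ has an $\mc{I}$-ADR in $W$.
\end{thm}

The proof in \cite{FKV}, which adapts Brendle's, is the only one we know of. It places a perfect $\mc{I}$-AD family on each positive set of $V$ and enumerates these families. Each positive set is sent to the first family in which it meets a perfect set of members positively, and a new member of that family is selected. For this one shows that containing a perfect set is absolute, by separate arguments for analytic and coanalytic sets. The selected sets are then compared according to their indices, using the Mansfield--Solovay theorem and the agreement of $V$ and $W$ on the reals of $L[r]$.

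We keep two ideas from that proof: the perfect families, and the use of their new members. The change is that we throw away the old members at the outset and then take a \emph{maximal} collection of the remaining families whose union is $\mc{I}$-AD. Almost disjointness now holds by definition, so there are no indices to compare. Maximality says that each positive set of $V$ meets one member of the union positively, and it only remains to improve ``one'' to ``continuum many''.

This is done by Lemma \ref{many}, which treats both kinds of ideals at once. The lemma is a counting form of Mansfield's perfect set theorem \cite{Man}, and its proof is the classical derivative argument; we claim no novelty for it. It is short enough to give in full, so that the Mansfield--Solovay theorem need not be quoted. The final passage from a large antichain to a refinement is standard (see \cite{BaVo} and \cite[Prop.~1.10]{FKV}).

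In Section \ref{prelim} we state the two classical theorems we rely on, both of which are also used in \cite{FKV}, and prove the lemma. Section \ref{proof} contains the proof of Theorem \ref{main}, and Section \ref{questions} two questions.

\section{Ideals, trees and new reals}\label{prelim}

Fix transitive models $V\subseteq W$ with $\om_1^W\subseteq V$. A real of $W$ is \emph{new} if it is not in $V$. Since $2^\om\cap V\in W$, this notion is available inside $W$. A set \emph{coded in $V$} is given by a $\Sigma^1_1$ or $\Pi^1_1$ formula with a parameter from $V$, and is interpreted in each model by that formula. We write $\mf{c}$ for the continuum of $W$.

\begin{thm}[Sierpi\'nski, Talagrand; see {\cite[Thm.~4.1.1--2]{BaJu}}]\label{tal}
If an ideal on a countably infinite set $X$ has the Baire property, then $X$ can be partitioned into nonempty finite blocks so that no member of the ideal includes infinitely many blocks.
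\end{thm}

A \emph{tree on $2\times\lambda$} is a subset $T$ of $\bigcup_n(2^n\times\lambda^n)$ closed under restriction. Its \emph{projection} is
\[
p[T]=\big\{x\in2^\om:\exists f\in\lambda^\om\ \forall n\ (x\rest n,f\rest n)\in T\big\}.
\]

\begin{thm}[Shoenfield; see {\cite[Thm.~25.20]{Jech}} and its proof]\label{sho}\leavevmode
\begin{itemize}
\item[(a)] $\Pi^1_2$ statements with real parameters in $V$ are absolute between $V$ and $W$.
\item[(b)] In $W$, every analytic or coanalytic $B\subseteq2^\om$ coded in $V$ is a union of sets $p[T]$, where each $T$ belongs to $V$ and is a tree on $2\times\lambda$ for some ordinal $\lambda$.
\end{itemize}
\end{thm}

Let us recall the trees in (b). For analytic $B$ the normal form gives a single tree on $2\times\om$. If $B$ is the complement of $p[U]$ for such a tree $U\in V$, then $x\in B$ iff the tree $U(x)=\{v:(x\rest|v|,v)\in U\}$ has an order reversing map into some $\lambda<\om_1^W$. For each such $\lambda$, the finite approximations to $x$ and to this map form a tree on $2\times\lambda$, which lies in $V$ because $U,\lambda\in V$.

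\begin{lem}\label{many}
Let $B\subseteq 2^\om$ be analytic or coanalytic and coded in $V$. In $W$, if $B$ has a new element, then it has $\mf{c}$ new elements.
\end{lem}

\begin{proof}
Let $x\in B$ be new. Take a tree $T\in V$ with $x\in p[T]\subseteq B$, and $f$ such that $t_n=(x\rest n,f\rest n)\in T$ for all $n$. Say that a node \emph{splits in} $S\subseteq T$ if it has two extensions in $S$ with incomparable first coordinates. In $V$, put $S_0=T$, let $S_{\xi+1}$ consist of the nodes of $S_\xi$ that split in $S_\xi$, and take intersections at limits. The sequence stabilizes at a set $S\in V$, and every node of $S$ splits in $S$.

No $t_n$ is ever removed. Indeed, suppose that all of them lie in $S_\xi$ and that $t_m$ does not split in $S_\xi$. Then
\[
x=\bigcup\big\{s:(s,u)\in S_\xi\text{ extends }t_m\text{ for some }u\big\}\in V,
\]
a contradiction.

So $S\neq\emptyset$, and in $V$ we can choose nodes $(s_\sigma,u_\sigma)\in S$ for $\sigma\in2^{<\om}$, increasing with $\sigma$, such that $s_{\sigma^\frown0}$ and $s_{\sigma^\frown1}$ are always incomparable. In $W$, the formula $h(z)=\bigcup_n s_{z\rest n}$ defines a map $h:2^\om\to p[T]\subseteq B$. Since $z=\bigcup\{\sigma:s_\sigma\subseteq h(z)\}$, this map is injective and sends new reals to new reals. Finally, there are $\mf{c}$ new reals, because for every $z$ at least one of $z$ and $z+x \pmod 2$ is new.
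\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}
By Theorem \ref{sho}(a), $\mc{I}$ is an ideal in $W$ as well, and $\mc{H}=\mc{I}^+\cap V$ is the family of positive sets as computed in $V$.

Work first in $V$. For each $X\in\mc{H}$, the ideal $\mc{I}\cap\mc{P}(X)$ is analytic or coanalytic, so it has the Baire property. Choose a partition of $X$ as in Theorem \ref{tal} and index it as $(P^X_s)_{s\in2^{<\om}}$. In either model, put
\[
X[x]=\bigcup_{n\in\om}P^X_{x\rest n}\qquad(x\in2^\om).
\]
The statement ``$X[x]\notin\mc{I}$ for all $x$'' is $\Pi^1_2$ and true in $V$, hence true in $W$. Also, $X[x]\cap X[y]$ is finite for $x\ne y$; in particular $x\mapsto X[x]$ is injective.

From now on work in $W$. For each $X\in\mc{H}$,
\[
\mc{A}_X=\big\{X[x]:x\in 2^\om\text{ is new}\big\}
\]
is a nonempty $\mc{I}$-AD family of subsets of $X$. By Zorn's lemma, fix a maximal $\mc{M}\subseteq\mc{H}$ for which $\mc{A}=\bigcup_{X\in\mc{M}}\mc{A}_X$ is $\mc{I}$-AD.

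\begin{claim}
Every $Y\in\mc{H}$ has positive intersection with $\mf{c}$ members of $\mc{A}$.
\end{claim}

\begin{proof}[Proof of the Claim]
There is at least one such member. Otherwise $\mc{A}\cup\mc{A}_Y$ is $\mc{I}$-AD, so $\mc{A}_Y\subseteq\mc{A}$ by maximality, and then any element of $\mc{A}_Y$ is such a member after all.

Thus for some $X\in\mc{M}$ the set
\[
B=\big\{x\in2^\om:X[x]\cap Y\in\mc{I}^+\big\}
\]
has a new element. As the preimage of $\mc{I}^+$ under a continuous map coded in $V$, the set $B$ is analytic or coanalytic and coded in $V$. By Lemma \ref{many} it has $\mf{c}$ new elements $x$, and the corresponding sets $X[x]$ are distinct members of $\mc{A}$.
\end{proof}

Well-order $\mc{H}$ in type $|\mc{H}|\le\mf{c}$. By the Claim we can choose, one after another, distinct sets $C_Y\in\mc{A}$ with $C_Y\cap Y\in\mc{I}^+$ for $Y\in\mc{H}$. The sets $A_Y=C_Y\cap Y$ form an $\mc{I}$-ADR of $\mc{H}$.
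\end{proof}

\begin{rem}
The step from one member to $\mf{c}$ members depends on having discarded the old branches. If $x\in V$, then $Y=X[x]$ belongs to $\mc{H}$ and meets exactly one of the sets $X[z]$ positively.
\end{rem}

\begin{rem}
The assumption $\om_1^W\subseteq V$ may be replaced by the assumption that the code of $\mc{I}$ defines an ideal in both models. Indeed, if $\om_1^W\nsubseteq V$, then every ordinal of $V$ is countable in $W$, and hence so is $\mc{I}^+\cap V$. Apply Theorem \ref{tal} in $W$ to each of these countably many sets. A finite set meets only finitely many blocks of a partition, so in $\om$ steps we can pick pairwise disjoint blocks, infinitely many from each partition. Taking the union of the blocks picked for each set gives a refinement by pairwise disjoint positive sets.
\end{rem}

\section{Related questions}\label{questions}

In our family $\mc{A}$, two members of the same $\mc{A}_X$ have finite intersection, but in general we only know that the intersections lie in $\mc{I}$. So the argument does not settle the following problem.

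\begin{que}[{\cite[Question 8.2]{FKV}}]
Can the refinement in Theorem \ref{main} be chosen with pairwise finite intersections?
\end{que}

Once the partitions have been fixed and their defining property transferred to $W$, the complexity of $\mc{I}$ is used only to apply Lemma \ref{many}. We do not know whether this last use can be avoided.

\begin{que}
Suppose that $W$ has a real not in $V$, and that $\mc{I}\in W$ is an arbitrary ideal. Assume that each $X\in\mc{I}^+\cap V$ has a partition in $V$ into finite blocks such that no member of $\mc{I}$ includes infinitely many of them. Must $\mc{I}^+\cap V$ have an $\mc{I}$-ADR in $W$?
\end{que}

\end{document}
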